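\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1_2}
\newcommand{\rI}{\mathrm I_2}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Local models of singular special K\"ahler structures\\ in dimension two via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Callies and Haydys on local models of isolated singularities of special K\"ahler structures in real dimension two. Two reflections and the weak maximum principle reduce the theorem to integrating an ordinary differential equation. As applications we recover the cone--logarithm alternative for the metric and compute the holonomy of the flat connection.
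\end{abstract}

\section{Introduction}

Special K\"ahler geometry comes from supersymmetric field theory. We use it in the form given by Freed~\cite{Freed}.

\begin{defn}
Let $(M,g,I)$ be a K\"ahler manifold with K\"ahler form $\omega=g(I\cdot,\cdot)$, and let $\nabla$ be a connection on $TM$. The pair $(g,\nabla)$ is an \emph{(affine) special K\"ahler structure} if $\nabla$ has zero curvature and zero torsion, $\nabla\omega=0$, and
\begin{equation}\label{Eq_SK}
(\nabla_XI)Y=(\nabla_YI)X\qquad\text{for all }X,Y.
\end{equation}
\end{defn}

Such structures live on the bases of algebraic integrable systems, where degenerate fibers make them singular. On a Riemann surface, Callies and Haydys~\cite{CH} described isolated singularities by two families of models. Write $z=x+iy=re^{i\theta}$ and $\rho=\log r$. Let $\one$ be the identity matrix and $\rI=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Connections are written as $\nabla=d+\omega_\nabla$ in the frame $(\partial_x,\partial_y)$. The first family consists of the flat cones
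\begin{equation}\label{Eq_Cone}
g^c_\beta=r^\beta|dz|^2,\qquad
\omega^c_{\beta,\nabla}=\frac\beta2\bigl(\one\,d\rho+\rI\,d\theta\bigr),\qquad\beta\in\R.
\end{equation}
The second depends on $k\in\Z$, $C>0$ and $b\in\C$ with $|b|=1$. Abbreviating $\mu=be^{ik\theta}$, it is
\begin{equation}\label{Eq_Log}
\begin{aligned}
g_k&=-Cr^k\log r\,|dz|^2,\\
\omega_{k,\nabla}&=\frac12\left(k\rI+\frac1\rho
\begin{pmatrix}\Im\mu&-1+\Re\mu\\1+\Re\mu&-\Im\mu\end{pmatrix}\right)d\theta\\
&\quad+\frac12\left(k\one+\frac1\rho
\begin{pmatrix}1-\Re\mu&\Im\mu\\\Im\mu&1+\Re\mu\end{pmatrix}\right)d\rho.
\end{aligned}
\end{equation}

Our aim is a simple proof of the main theorem of~\cite{CH}. Its statement involves the holomorphic cubic form $\Xi$ of $(g,\nabla)$, which is defined in Section~\ref{Sect_Prelim}.

\begin{thm}[Callies--Haydys]\label{Thm_Main}
Let $(g,\nabla)$ be a special K\"ahler structure on a punctured neighborhood of a point of a Riemann surface, and suppose that $\Xi$ has finite order $n\in\Z$ at this point. In any holomorphic coordinate $z$ centered there, write $g=w\,|dz|^2$.
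\begin{enumerate}
\item Suppose $w=r^\beta(C+o(1))$ with $C>0$ and $\beta<n+1$. Then for some $\varepsilon>0$
\[
\omega_\nabla=\omega^c_{\beta,\nabla}+o(1)\,d\theta+o(e^{\varepsilon\rho})\,d\rho
\qquad\text{as }\rho\to-\infty.
\]
\item Suppose $w=-r^{n+1}\log r\,(C+o(1))$ with $C>0$. Then for some $b$ with $|b|=1$
\[
\omega_\nabla=\omega_{n+1,\nabla}+o(\rho^{-1})\,d\theta+o(\rho^{-1})\,d\rho
\qquad\text{as }\rho\to-\infty.
\]
\end{enumerate}
\end{thm}

The proof gives smaller errors than those stated. In both components they are $O(r+r^{n+1-\beta})$ in the first case and $O(\rho^{-2})$ in the second. The latter improves to $O(r)$ when $\rho$ is shifted by a suitable constant in~\eqref{Eq_Log}.

With a few more lines we obtain two corollaries. Neither is used in the proof of the theorem. The first is the alternative established in~\cite{Haydys,CH}.

\begin{cor}\label{Cor_Alt}
Whenever $\Xi$ has finite order, one of the two hypotheses on $w$ in Theorem~\ref{Thm_Main} holds.
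\end{cor}

\begin{cor}\label{Cor_Hol}
Up to conjugation in $\mathrm{GL}(2,\R)$, the holonomy of $\nabla$ around the puncture is the rotation by $\pi\beta$ in the first case of Theorem~\ref{Thm_Main}, and $(-1)^{n+1}\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in the second.
\end{cor}

Corollary~\ref{Cor_Hol} is the holonomy computation of~\cite{CH}, with the possibility $\pm\one$ excluded in the second case.

The difficulty in Theorem~\ref{Thm_Main} is that $\omega_\nabla$ contains derivatives of $w$, whereas the hypotheses control only $w$ itself. In~\cite{CH} the problem is reduced to Liouville's equation, and the derivative estimates, as well as the equality $|b|=1$, are taken from Nitsche's theorem~\cite{Nitsche}. Nitsche's argument, like the later ones in~\cite{Yamada,ChouWan,FSX}, studies a multivalued developing map. The most direct version known to us is that of Feng, Shi and Xu~\cite{FSX}. It uses the classification of isometries of the hyperbolic plane, excludes hyperbolic monodromy, and treats parabolic, elliptic and trivial monodromy in turn. The resulting normal forms can be transferred to special K\"ahler structures by the correspondence of Haydys and Xu~\cite{HX}. That route would also give the refinements mentioned above, so our contribution is the proof. A different approach to Nitsche's theorem, due to Kraus and Roth~\cite{KR}, combines an extended maximum principle and sub- and supersolutions with potential theory, and also covers variable curvature.

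We keep the passage to Liouville's equation from~\cite{CH}, rederiving it from the definition, but use no theorem about its singularities. The argument needs neither developing maps nor potential theory. Since the nonlinearity is increasing, the difference between a solution and its mirror image obeys the maximum principle. This makes the solution rotationally symmetric up to $O(r)$, in both cases at once. A second reflection gives the same accuracy for its radial derivative. What remains is an ordinary differential equation for the circular mean. The constant $b$ appears as a phase, so $|b|=1$ is automatic.

The individual devices are classical. Comparing a solution with its reflection is the idea behind Alexandrov's method; see~\cite{GNN}. Proving symmetry up to $O(r)$ and then studying the mean is the strategy of Caffarelli, Gidas and Spruck~\cite{CGS} for equations with critical Sobolev growth. For isotropy of singularities with exponential and other monotone nonlinearities see~\cite{VV,RV}. Our second reflection is Brandt's proof of the interior gradient estimate~\cite{Brandt}, \cite[\S3.4]{GT}.

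Section~\ref{Sect_Prelim} expresses $\omega_\nabla$ through a solution of Liouville's equation, Section~\ref{Sect_Models} puts the models in the same notation, and Section~\ref{Sect_Proofs} contains the proofs.

\section{Preliminaries}\label{Sect_Prelim}

\paragraph{Conventions.}
We put $\zeta=\rho+i\theta$, so that $z=e^\zeta$, and use the Laplacian of the cylinder:
\[
2z\dz=\partial_\rho-i\partial_\theta,\qquad
\Delta:=\partial_\rho^2+\partial_\theta^2=4r^2\dz\dzb .
\]
The symbols $O$ and $o$ refer to $\rho\to-\infty$ and are uniform in $\theta$. For a $1$-form they refer to the coefficients of $d\rho$ and $d\theta$. The real vector $Y_1\partial_x+Y_2\partial_y=Y\dz+\bar Y\dzb$ is identified with the complex number $Y=Y_1+iY_2$.

\medskip

Let $(g,\nabla)$ be special K\"ahler with $g=w\,|dz|^2$, and extend $\nabla$, $I$ and $\omega$ complex linearly. As the torsion vanishes, $\nabla_{\dz}\dzb=\nabla_{\dzb}\dz=:N$. Condition~\eqref{Eq_SK} for the pair $\dz,\dzb$ reads $-iN-IN=iN-IN$, so $N=0$. Hence $\nabla$ is determined by
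\[
\nabla_{\dz}\dz=A\,\dz+B\,\dzb
\]
and the conjugate equation. With $P:=2zA$ and $Q:=2zB$ this says
\begin{equation}\label{Eq_Omega}
\omega_\nabla=\Omega[P,Q],\qquad\text{where}\quad
\Omega[P,Q]\,Y:=\tfrac12\bigl(PY\,d\zeta+\overline{QY\,d\zeta}\,\bigr).
\end{equation}
Since $\omega(\dz,\dzb)=\frac i2w$, the condition $\nabla\omega=0$ gives the first of the equations
\begin{equation}\label{Eq_Structure}
A=\dz\log w,\qquad \dzb A=-|B|^2,\qquad \dzb(wB)=0 .
\end{equation}
The other two follow from flatness:
\[
0=\nabla_{\dzb}\nabla_{\dz}\dz=(\dzb A+|B|^2)\,\dz+(\dzb B+\bar AB)\,\dzb .
\]

The \emph{cubic form} is $\Xi:=-\omega(\pi^{(1,0)},\nabla\pi^{(1,0)})$, where $\pi^{(1,0)}$ is the projection onto $T^{1,0}M$. From $(\nabla_{\dz}\pi^{(1,0)})\dz=B\,\dzb$ we get $\Xi=-\frac i2wB\,dz^3$. Assume that $\Xi$ has order $n$ at the origin and put $k:=n+1$. Then $wQ=z^kf$, where $f$ is holomorphic and nowhere zero on a small disc $\{|z|\le e^{\rho_0}\}$. Define
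\begin{equation}\label{Eq_U}
U:=\log|Q|=k\rho+\log|f|-\log w,\qquad b:=\frac{f(0)}{|f(0)|}.
\end{equation}
As $\log|f|$ is harmonic, \eqref{Eq_Structure} gives $\Delta U=-4r^2\dzb A=|Q|^2$. Thus $U$ is a smooth solution of Liouville's equation
\begin{equation}\label{Eq_Liouville}
\Delta U=e^{2U}\qquad\text{on }(-\infty,\rho_0]\times S^1 .
\end{equation}
Finally, the identities $P=(\partial_\rho-i\partial_\theta)\log w$ and $Q=e^Ue^{ik\theta}f/|f|$ yield
\begin{equation}\label{Eq_PQ}
P=k-\partial_\rho U+i\partial_\theta U+O(r),\qquad
Q=e^U\bigl(be^{ik\theta}+O(r)\bigr).
\end{equation}

\section{The model singularities}\label{Sect_Models}

\subsection{Flat cones}
The matrix $\rI$ acts as multiplication by $i$. Therefore \eqref{Eq_Cone} reads
\begin{equation}\label{Eq_ConePQ}
\omega^c_{\beta,\nabla}=\Omega[\beta,0].
\end{equation}

\subsection{Logarithmic models}
The real linear maps $Y\mapsto i\,\overline{\mu Y}$ and $Y\mapsto-\overline{\mu Y}$ have the matrices
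\[
\begin{pmatrix}\Im\mu&\Re\mu\\\Re\mu&-\Im\mu\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-\Re\mu&\Im\mu\\\Im\mu&\Re\mu\end{pmatrix}.
\]
Therefore \eqref{Eq_Log} reads
\begin{equation}\label{Eq_LogPQ}
\omega_{k,\nabla}=\Omega\Bigl[k+\frac1\rho,\ -\frac{be^{ik\theta}}\rho\Bigr].
\end{equation}

\section{Proofs of the theorem and its corollaries}\label{Sect_Proofs}

For a solution $U$ of~\eqref{Eq_Liouville} let $m(\rho):=\frac1{2\pi}\int_0^{2\pi}U(\rho,\theta)\,d\theta$. Averaging the equation gives
\begin{equation}\label{Eq_Mean}
m''=\frac1{2\pi}\int_0^{2\pi}e^{2U}\,d\theta>0 .
\end{equation}

\begin{lem}\label{Lem_Reflect}
Let $U$ be a solution of~\eqref{Eq_Liouville} that is bounded above and satisfies $U=O(|\rho|)$. Then
\[
\partial_\theta U=O(r),\qquad U=m+O(r),\qquad \partial_\rho U=m'+O(r).
\]
\end{lem}

\begin{proof}
After a translation we may take $\rho_0=0$.

\emph{Reflection in a line.} Fix $\theta$ and, on the half-strip $\rho\le0$, $0\le t\le\pi$, put
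\[
D(\rho,t):=U(\rho,\theta+t)-U(\rho,\theta-t).
\]
By~\eqref{Eq_Liouville}, the Laplacian of $D$ in the variables $(\rho,t)$ has the same sign as $D$. Moreover $D$ vanishes for $t=0$ and $t=\pi$. So, with $L:=\max|\partial_\theta U(0,\cdot)|$, we have $|D(0,t)|\le2L\min\{t,\pi-t\}\le\pi L\sin t$. For $\delta>0$ consider the positive harmonic function
\[
H:=\pi Le^\rho\sin t+\delta e^{-\rho/3}\cos(t/3).
\]
The difference $D-H$ is negative on the boundary. It tends to $-\infty$ as $\rho\to-\infty$, because $D=O(|\rho|)$ and $\cos(t/3)\ge\frac12$. If it were positive somewhere, it would have a positive interior maximum. There $D>0$, hence $\Delta(D-H)=\Delta D>0$, which is impossible at a maximum. Thus $D\le H$, and likewise $-D\le H$. Letting $\delta\to0$ gives $|D|\le\pi Lr\sin t$. Dividing by $2t$ and letting $t\to0$, we get $|\partial_\theta U|\le\frac\pi2Lr$.

It follows that $V:=U-m=O(r)$. Since $m$ is bounded above, \eqref{Eq_Liouville} and~\eqref{Eq_Mean} now give
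\begin{equation}\label{Eq_ODE}
m''=e^{2m}\bigl(1+O(r)\bigr)\qquad\text{and}\qquad \Delta V=e^{2U}-m''=O(r).
\end{equation}

\emph{Reflection in a circle.} Fix $\rho\le-1$ and, on $[0,1]\times S^1$, put
\[
E(s,\theta):=V(\rho+s,\theta)-V(\rho-s,\theta).
\]
Then $|E|\le Kr$ and $|\Delta E|\le Kr$, where $r=e^\rho$ and $K>0$ is independent of $\rho$. The two functions $\pm E-Kr\,s(2-s)$ have positive Laplacian in $(s,\theta)$ and are nonpositive for $s=0$ and $s=1$. Hence they are nonpositive everywhere. Dividing by $2s$ and letting $s\to0$, we get $|\partial_\rho V|\le Kr$.
\end{proof}

\begin{lem}\label{Lem_ODE}
Under the hypotheses of Lemma~\ref{Lem_Reflect}, one of the following holds for some $a\in\R$:
\begin{enumerate}
\item[(i)] $m'=\alpha+O(r^{2\alpha})$ and $m=\alpha\rho+a+o(1)$, where $\alpha>0$;
\item[(ii)] both $m'$ and $e^m$ are of the form $\bigl(1+O(r)\bigr)/(a-\rho)$.
\end{enumerate}
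\end{lem}

\begin{proof}
The function $m$ is strictly convex and bounded above. So $\alpha:=\lim_{\rho\to-\infty}m'$ exists and $m'>\alpha\ge0$.

If $\alpha>0$, then $e^m=O(r^\alpha)$. By~\eqref{Eq_ODE} we have $m''=O(r^{2\alpha})$, and two integrations give~(i).

Let $\alpha=0$. The increasing function $e^{2m}$ has a limit at $-\infty$. By~\eqref{Eq_ODE} this is also the limit of $m''$, so it is zero, as $m'$ converges. Multiplying the first equation of~\eqref{Eq_ODE} by $2m'$ gives $\bigl((m')^2\bigr)'=(e^{2m})'\,(1+O(r))$. Since $(e^{2m})'>0$, integration from $-\infty$ yields $(m')^2=e^{2m}(1+O(r))$. Therefore $m'=e^m(1+O(r))$, that is, $(e^{-m})'=-1+O(r)$. One more integration gives $e^{-m}=a-\rho+O(r)$, which proves~(ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Main}}]
By~\eqref{Eq_U} we have $U=(k-\beta)\rho+O(1)$ in the first case and $U=-\log|\rho|+O(1)$ in the second. In both cases the lemmas apply, and \eqref{Eq_PQ} becomes
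\begin{equation}\label{Eq_PQm}
P=k-m'+O(r),\qquad Q=be^{ik\theta}e^m+O(r).
\end{equation}

\noindent\textbf{Case 1.} Here $m/\rho\to k-\beta>0$, so (i) holds with $\alpha=k-\beta$. By~\eqref{Eq_Omega}, \eqref{Eq_ConePQ} and~\eqref{Eq_PQm},
\begin{equation}\label{Eq_Sharp1}
\omega_\nabla=\omega^c_{\beta,\nabla}+O(r+r^\alpha).
\end{equation}
The claim follows for every positive $\varepsilon<\min\{1,\alpha\}$.

\smallskip
\noindent\textbf{Case 2.} Here $m/\rho\to0$, so (ii) holds. By~\eqref{Eq_Omega} and~\eqref{Eq_PQm},
\begin{equation}\label{Eq_Sharp2}
\omega_\nabla=\Omega\Bigl[k+\frac1{\rho-a},\ -\frac{be^{ik\theta}}{\rho-a}\Bigr]+O(r).
\end{equation}
As $(\rho-a)^{-1}=\rho^{-1}+O(\rho^{-2})$, formula~\eqref{Eq_LogPQ} gives $\omega_\nabla=\omega_{k,\nabla}+O(\rho^{-2})$. Here $k=n+1$, and $|b|=1$ by~\eqref{Eq_U}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor_Alt}}]
It suffices to show that every solution of~\eqref{Eq_Liouville} satisfies the hypotheses of Lemma~\ref{Lem_Reflect}. Indeed, then $w=r^ke^{-m}(|f(0)|+O(r))$ by~\eqref{Eq_U}, and Lemma~\ref{Lem_ODE} gives the two possibilities.

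Regard $U$ as a periodic function on a half-plane. Let $\mathcal D$ be the unit disc centered at a point $\zeta_1$ with $\rho_1:=\Re\zeta_1\le\rho_0-1$. The upper bound is Ahlfors' argument~\cite{Ahlfors}. The function $W:=\log\bigl(2/(1-|\zeta-\zeta_1|^2)\bigr)$ solves $\Delta W=e^{2W}$ and tends to $+\infty$ at $\partial\mathcal D$. So $U-W$ attains its maximum inside $\mathcal D$, and at that point $e^{2U}\le e^{2W}$. Hence $U\le W$ on $\mathcal D$, and $U(\zeta_1)\le\log2$.

Now let $\rho_1\le\rho_0-2$. On $\mathcal D$ the function $F:=\log2-U$ is nonnegative and $\Delta F\ge-4$. The mean value inequality for the subharmonic function $F+|\zeta-\zeta_1|^2$ gives
\[
0\le F(\zeta_1)\le\frac12+\frac1\pi\int_{\mathcal D}F
\le\frac12+2\int_{\rho_1-1}^{\rho_1+1}(\log2-m)\,d\rho .
\]
By~\eqref{Eq_Mean}, $m$ lies above its tangent line at $\rho_0$. So the right-hand side is $O(|\rho_1|)$.
\end{proof}

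\begin{proof}[\textbf{Proof of Corollary~\ref{Cor_Hol}}]
We work on a half-plane $\{\rho\ll0\}$ of the universal cover. Let $\omega_0$ be the main term in~\eqref{Eq_Sharp1} or~\eqref{Eq_Sharp2}. We first write it as $G^{-1}dG$, where $G(\zeta)\in\mathrm{GL}(2,\R)$ and $G(\zeta+2\pi i)=TG(\zeta)$.

In Case~1 take $GY=e^{\beta\zeta/2}Y$, so that $T$ is the rotation by $\pi\beta$. In Case~2 the substitution $\xi=\sqrt b\,e^{k\zeta/2}Y$ turns $dY+\omega_0Y=0$ into $(\rho-a)\,d\xi+i\Im(\xi\,d\zeta)=0$. This holds exactly when $\Re\xi$ and $\Im((\zeta-a)\xi)$ are constant, so we take
\[
GY=\begin{pmatrix}\Im((\zeta-a)\xi)\\\Re\xi\end{pmatrix},\qquad
T=(-1)^k\begin{pmatrix}1&2\pi\\0&1\end{pmatrix}.
\]
In both cases $\|G\|\,\|G^{-1}\|=O(|\rho|)$ on the strip $0\le\theta\le2\pi$.

Let $Y\ne0$ be a $\nabla$-parallel vector field and put $\eta:=GY$. On the strip we have
\[
d\eta=G(\omega_0-\omega_\nabla)G^{-1}\eta=O(r^\varepsilon)\,\eta
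\]
for some $\varepsilon>0$. Thus $d\log|\eta|=O(r^\varepsilon)$, so $\log|\eta|$ is bounded and $d\eta=O(r^\varepsilon)$. Hence $\eta$ tends, as $\rho\to-\infty$, to a nonzero limit $\ell(Y)$ independent of $\theta$. This defines an isomorphism $\ell$ from the space of parallel fields to $\R^2$.

The holonomy acts on this space by $Y\mapsto\tilde Y:=Y(\,\cdot+2\pi i)$. From $G(\rho)\tilde Y(\rho)=T^{-1}\eta(\rho+2\pi i)$ we get $\ell(\tilde Y)=T^{-1}\ell(Y)$. Finally, a diagonal matrix conjugates $T^{-1}$ to the matrix in the statement.
\end{proof}

\end{document}
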